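\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\title[Rationality of cycles over classical varieties]{Rationality of cycles over function fields of classical projective homogeneous varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ind}{ind}
\newcommand{\bCh}{\overline{\Ch}{}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\begin{document}

\begin{abstract}
We extend Vishik's Main Tool Lemma from quadrics to generalized Severi--Brauer varieties and to varieties of isotropic ideals in algebras with involution. For an algebra of prime exponent $p$, we show that generically reducing the index to $p^r$ makes no new cycle modulo $p$ rational in codimension $<p^r$, on any smooth variety, and that this bound is exact. As an application, we obtain fields of $u$-invariant $2^r+1$ over which the index of every algebra divides the $r$-th power of its exponent.
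\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a field and let $p$ be a prime different from its characteristic. We set $\Ch=\CH/p$. All varieties are quasi-projective. Given a geometrically integral $F$-variety $X$ and a smooth $F$-variety $Y$, let
\[\bCh^m(Y)\subset \bCh^m(Y_{F(X)})\]
denote the images of $\Ch^m(Y)$ and $\Ch^m(Y_{F(X)})$ in the Chow group of $Y$ over an algebraic closure of $F(X)$. We ask for which $m$ this inclusion is an equality for all $Y$, when $X$ is projective homogeneous under a classical group.

We begin with inner type $A$. For a central simple algebra $A$, let $\SB(k,A)$ be the variety of right ideals of reduced dimension $k$. Write $v_p$ for the $p$-adic valuation. We call an integer $h\geq 1$ \emph{admissible} for $(A,k)$ if
\[sh+v_p(\ind A^{\otimes p^s})\leq v_p(k)\quad\text{for some integer } s\geq 1.\]

\begin{thm}\label{A}
Let $A$ be a central simple algebra over a finite separable extension $L$ of $F$, and let $X$ be the Weil restriction $R_{L/F}\SB(k,A)$. If $h$ is admissible for $(A,k)$, then
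\[\bCh^m(Y)=\bCh^m(Y_{F(X)})\]
for every smooth $F$-variety $Y$ and every $m<p^h$.

In particular, if $p^2\nmid\exp A$ and $r=v_p(k)$, the equality holds for all $m<p^r$. If moreover $L=F$ and $p^{r+1}\mid\ind A$, it fails in codimension $p^r$ for some $Y$.
\end{thm}

A variety of flags of ideals is stably birational to $\SB(k,A)$, where $k$ is the greatest common divisor of the reduced dimensions. Hence the theorem applies to all such varieties. The next statement deals with the other classical types.

\begin{thm}\label{B}
Let $(A,\sigma)$ be a central simple algebra of degree $n$ with an orthogonal, symplectic or unitary involution, where $F$ is the field of central elements fixed by $\sigma$. Let $X$ be the $F$-variety of flags of isotropic right ideals of reduced dimensions $k_1<\dots<k_l<n/2$. Put $g=\gcd(k_1,\dots,k_l)$ and $d=\gcd(g,\ind A)$. Let $h\geq 1$ be such that
\begin{enumerate}
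\item either $p\nmid \ind(A)/d$, or $h$ is admissible for $(A,g)$;
\item if $p=2$, then $n-2k_l\geq 2^{h+1}d^2+2$.
\end{enumerate}
Then $\bCh^m(Y)=\bCh^m(Y_{F(X)})$ for every smooth $F$-variety $Y$ and every $m<p^h$.
\end{thm}

These theorems are proved in sections 3 and 4.

Their model is the Main Tool Lemma of A.\,Vishik \cite{GPQ}, which gives the equality for a quadric $X$ and $m<\dim(X)/2$. See \cite{Var} and \cite{ARC} for versions in positive characteristic. The lemma was extended to varieties with a special correspondence by K.\,Zainoulline \cite{Zai} and to generic splitting varieties of symbols by N.\,Karpenko and A.\,Merkurjev \cite{OSNV}. R.\,Fino \cite{Fino} treated types $F_4$ and $E_8$, at the primes $3$ and $5$ respectively. These extensions concern varieties governed by a Rost motive. The varieties considered here are in general not generically split, and we use no motivic decomposition.

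Our method takes two ideas from work on algebraic Morava $K$-theory. The first is that the theory of height $h$ controls Chow groups up to codimension about $p^h$; this is due to P.\,Sechin \cite{Sec}. The second is that rationality in such a theory descends from $F(X)$ as soon as the class of a point of $X$ is rational. A.\,Lavrenov and P.\,Sechin \cite{LS} develop this in terms of decompositions of the diagonal and apply it to quadrics. The new step is the construction of a rational point class on the varieties above. In type $A$ it is a Chern class of an Adams operation applied to the tautological bundle. In the other types it is the class of a complete intersection of quadrics.

\medskip

Theorem \ref{A} allows one to bound all Schur indices over a field without affecting cycles of small codimension. Say that a field $E$ has \emph{Brauer dimension at most $r$} if $\ind B$ divides $(\exp B)^r$ for every central simple algebra $B$ over a finite separable extension of $E$.

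\begin{cor}\label{C}
For every field $F$ and every $r\geq 1$, there is an extension $E/F$ of Brauer dimension at most $r$ with the following property. For every prime $p\neq\operatorname{char}F$, every smooth $F$-variety $Y$ and every $m<p^r$, the groups $\Ch^m(Y)$ and $\Ch^m(Y_E)$ have the same image over an algebraic closure of $E$.
\end{cor}

\begin{cor}\label{D}
For every $r\geq 3$, every field of characteristic $0$ is contained in a field of $u$-invariant $2^r+1$ and of Brauer dimension at most $r$.
\end{cor}

Fields of $u$-invariant $2^r+1$ were first constructed by Vishik \cite{uinv}. For algebras of exponent $2$ over such a field, the standard bound on the index is $2^{2^{r-1}-1}$. In Corollary \ref{D} it is $2^r$.

\begin{rem}
The theorem of \cite{Fino} asserts the surjectivity of the map $\Ch^m(Y)\to\Ch^m(Y_{F(X)})$ itself. In our setting this stronger property can fail in a codimension that is only logarithmic in $p^r$.

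Indeed, let $A=A_0\otimes\dots\otimes A_r$ be a division algebra with $\deg A_i=p$. Take $X=\SB(p^r,A)$ and $Y=\prod_i\SB(1,A_i)$. By Quillen's computation \cite[\S 8]{Qui}, the group $K_0(Y)$ has the basis
\[\ind(A_0^{\otimes j_0}\otimes\dots\otimes A_r^{\otimes j_r})\cdot[\mathcal{O}(j_0,\dots,j_r)],\qquad 0\leq j_i<p,\]
and likewise over $F(X)$. The index of $A$ drops over $F(X)$, so $K_0(Y)/p\to K_0(Y_{F(X)})/p$ is not surjective. The topological filtration then shows that $\Ch^m(Y)\to\Ch^m(Y_{F(X)})$ is not surjective for some $m\leq\dim Y=(r+1)(p-1)$.
\end{rem}

\begin{rem}
We prove optimality only in the case stated in Theorem \ref{A}. We do not know the exact bound for higher exponents, nor in Theorem \ref{B}. For quadrics, the range in Theorem \ref{B} is linear in the dimension but smaller than Vishik's.
\end{rem}

\section{Cobordism and the class of a point}

This section reduces both theorems to a statement about the variety $X$ alone.

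\medskip

For a smooth variety $Z$ over a field of characteristic $\neq p$, we put $\Omega^j(Z)=\MGL^{2j,j}(Z)\otimes\Z_{(p)}$. This is an oriented cohomology theory: it has Chern classes, pull-backs and projective push-forwards, all compatible with field extensions \cite{Pan}. Let $\LL=\Z_{(p)}[a_1,a_2,\dots]$, with $\deg a_i=-i$, be the localized Lazard ring. We use the following facts.

\begin{itemize}
\item[(a)] The canonical map $\MGL/(p,a_1,a_2,\dots)\to H\Z/p$ is an equivalence, and the ring $\Omega^*$ of a field is $\LL$ (Hopkins--Morel--Hoyois, \cite[\S\S 7, 8]{Hoy}).
\item[(b)] The map $\Omega^m(Z)\to\CH^m(Z)\otimes\Z_{(p)}$ is surjective. Indeed, in the slice spectral sequence of \cite[\S 8]{Hoy}, the differentials leaving $\CH^m(Z)$ have targets built from the groups $H^{2i+1,i}(Z)$, which vanish.
\item[(c)] If $Z$ is projective and cellular, then $\Omega^*(Z)$ is a free $\LL$-module, and any homogeneous lifts of a basis of $\CH^*(Z)$ form a basis (see \cite{NZ}). In particular, if $Z$ is connected, all rational points have the same class, denoted $\pt$.
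\end{itemize}

From now on we fix $h\geq 1$ and set
\[q=p^h,\qquad v=a_{q-1},\qquad I=(p,\ a_i : i\neq q-1)\subset\LL.\]
Thus $\LL/I=\mathbb{F}_p[v]$. Let $[e](x)$ be the $e$-series of the universal formal group law. By Lazard's theorem, the coefficient of $x^q$ in $[p](x)$ is a unit multiple of $v$ modulo decomposable elements. By homogeneity, $[p](x)$ is therefore congruent modulo $I$ to a unit multiple of $vx^q(1+\cdots)$. Composing, we obtain for $e=p^se'$ with $p\nmid e'$
\begin{equation}\label{series}
[e](x)\equiv \lambda\, v^{(q^s-1)/(q-1)}\,x^{q^s}\,(1+x f(x))\pmod I,
\end{equation}
for some $\lambda\in\Z_{(p)}^\times$ and $f\in\LL[[x]]$.

A bar will denote extension of scalars to an algebraic closure.

\begin{lemma}\label{divide}
Let $Y$ be a smooth $F$-variety, let $0<m<q$ and let $N\geq 0$. Suppose that $\omega\in\Omega^{m-N(q-1)}(Y)$ and $\gamma\in\Omega^m(\overline Y)$ satisfy
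\[\overline\omega\equiv v^N\gamma \pmod{I\,\Omega^*(\overline Y)}.\]
Then the image of $\gamma$ in $\Ch^m(\overline Y)$ comes from $\Ch^m(Y)$.
\end{lemma}

\begin{proof}
Consider the $\MGL$-module $\mathbf{k}=\MGL/(p,\ a_i: i\neq q-1)$ and write $\mathbf{k}^j=\mathbf{k}^{2j,j}$. The natural map $u:\Omega^*\to\mathbf{k}^*$ is $\Omega^*$-linear and kills $I$, hence it kills $I\,\Omega^*$. By (a), the cone of multiplication by $v$ on $\mathbf{k}$ is $H\Z/p$. So for $Z=Y$ and $Z=\overline Y$ we have exact sequences
\[H^{2j-1,j}(Z,\Z/p)\longrightarrow \mathbf{k}^{j+q-1}(Z)\xrightarrow{\ v\ }\mathbf{k}^j(Z)\longrightarrow\Ch^j(Z).\]
For $j<0$ both outer groups vanish, and $v$ is bijective. For $j=0$ the left group vanishes, so $v$ is injective and its cokernel embeds in $\Ch^0(Z)$. Moreover, $\Ch^0(Y)\to\Ch^0(\overline Y)$ is injective.

Consequently, let $j\leq 0$ and let $\alpha\in\mathbf{k}^j(Y)$ satisfy $\overline\alpha=v\beta$. Then $\alpha=v\alpha'$ for some $\alpha'\in\mathbf{k}^{j+q-1}(Y)$, and $\overline{\alpha'}=\beta$.

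Since $m\leq q-1$, we have $m-i(q-1)\leq 0$ for all $i\geq 1$. We may thus apply this observation $N$ times, starting from $\overline{u(\omega)}=v^Nu(\gamma)$. We get $\eta\in\mathbf{k}^m(Y)$ with $\overline\eta=u(\gamma)$. The image of $\eta$ in $\Ch^m(Y)$ is the required class.
\end{proof}

Let us call a field extension $E/F$ \emph{$q$-conservative} if, for every smooth $F$-variety $Y$ and every $m<q$, the groups $\Ch^m(Y)$ and $\Ch^m(Y_E)$ have the same image in $\Ch^m(Y_{\overline E})$. Purely transcendental extensions are $q$-conservative. The property is transitive and passes to directed unions. It also passes to subextensions, because an extension of algebraically closed fields is injective on $\Ch$, by specialization. A projective homogeneous variety with a rational point is rational. Hence:
\begin{equation}\label{dominate}
\parbox{0.82\textwidth}{if $X$ is projective homogeneous and has a point over a $q$-conservative extension $E/F$, then $F(X)/F$ is $q$-conservative.}
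\end{equation}
Indeed, $F(X)$ is a subextension of $E(X)/F$.

\begin{prop}\label{criterion}
Let $X$ be a projective homogeneous $F$-variety. Suppose that there are $N\geq 0$, $\lambda\in\Z_{(p)}^\times$ and $\xi\in\Omega^{\dim X-N(q-1)}(X)$ such that
\[\overline\xi\equiv\lambda\, v^N\,\pt\pmod{I\,\Omega^*(\overline X)}.\]
Then $F(X)/F$ is $q$-conservative.
\end{prop}

\begin{proof}
Let $y\in\Ch^m(Y_{F(X)})$ with $m<q$. As $X$ is geometrically integral, we may assume $m>0$. Lift $y$ to $\Ch^m(X\times Y)$ and then, by (b), to a class $\Gamma\in\Omega^m(X\times Y)$. Choose a point $x\in X(\overline F)$ and let $\gamma\in\Omega^m(\overline Y)$ be the restriction of $\overline\Gamma$ to $x\times\overline Y$.

The variety $\overline X$ is cellular, so $\Ch(\overline X\times\overline Y)=\Ch(\overline X)\otimes\Ch(\overline Y)$. Restriction to $x$ and restriction to the generic point of $\overline X$ both extract the coefficient of $1\in\Ch^0(\overline X)$. Hence $y$ and $\gamma$ have the same image in $\Ch^m(Y_{\overline F(X)})$.

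Now put $\omega=\lambda^{-1}(pr_Y)_*(\Gamma\cdot pr_X^*\xi)\in\Omega^{m-N(q-1)}(Y)$. The projection formula gives $\overline\omega\equiv v^N\gamma$ modulo $I$, and Lemma \ref{divide} concludes the proof.
\end{proof}

\begin{rem}\label{coprime}
Let $F_p$ be the fixed field of a Sylow $p$-subgroup of the absolute Galois group of $F$. If $X(F_p)\neq\emptyset$, then $X$ has a separable closed point of degree prime to $p$. Its class satisfies the hypothesis of Proposition \ref{criterion} with $N=0$, for every $h$.
\end{rem}

\section{Proof of Theorem \ref{A}}

We first construct the class required by Proposition \ref{criterion}, and then prove the optimality statement.

\medskip

The variety $\SB(k,A)$ has a point over a field exactly when the index of $A$ over that field divides $k$. By \eqref{dominate}, we may replace $A$ by a matrix algebra over $A$. So we assume that $n=\deg A$ is a multiple of $k$ and that $n>k$.

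Let $s$ be as in the definition of admissibility and put $t=v_p(\ind A^{\otimes p^s})$. Then $q^sp^t$ divides $k$, so
\[j=\frac{n-k}{q^sp^t}\]
is a positive integer. Let $e=p^se'$, where $e'$ is the prime-to-$p$ part of $\exp A$. The algebra $A^{\otimes e}$ has index $p^t$.

Put $S=\SB(k,A)$, a variety over $L$. Then $\overline S=\Gr(k,n)$; let $U$ be its tautological subbundle. We write $\psi^e$ for the $e$-th Adams operation.

\begin{lemma}\label{adams}
The class $p^t\psi^e(U^\vee)\in K_0(\overline S)$ comes from $K_0(S)$.
\end{lemma}

\begin{proof}
The bundle $U^\vee$ comes from a twisted vector bundle $\mathcal V$ on $S$, whose twisting class $\alpha$ is $[A]$ or $-[A]$ according to conventions. By Newton's formulas, $\psi^e(U^\vee)$ is an integral linear combination of the classes of the bundles
\[\Lambda^{i_1}U^\vee\otimes\dots\otimes\Lambda^{i_b}U^\vee,\qquad i_1+\dots+i_b=e.\]
The corresponding bundles built from $\mathcal V$ are $e\alpha$-twisted. Since $e\alpha$ has index $p^t$, there is a $(-e\alpha)$-twisted vector bundle of rank $p^t$ on $\operatorname{Spec}L$. Tensoring with it turns each of them into an ordinary vector bundle on $S$.
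\end{proof}

Thus there is $\Theta\in K_0(S)$ with $\overline\Theta=jp^t\psi^e(U^\vee)$. Its rank is $R=jp^tk$.

\begin{lemma}\label{chern}
In $\Omega^*(\overline S)$ one has $c_i(\overline\Theta)=0$ for $i>R$, and
\[c_R(\overline\Theta)\equiv\mu\, v^N\,\pt\pmod{I\,\Omega^*(\overline S)},\]
where $\mu\in\Z_{(p)}^\times$ and $N=R(q^s-1)/(q-1)$.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_k$ be the Chern roots of $U^\vee$ and let $c_1,\dots,c_k$ be its Chern classes. By the splitting principle, the Chern polynomial of $\overline\Theta$ is $\prod_i(1+[e](x_i)T)^{jp^t}$. This gives the first assertion, together with the formula
\[c_R(\overline\Theta)=\prod_{i=1}^k[e](x_i)^{jp^t}.\]
View the right-hand side as a symmetric power series over $\LL$ and reduce its coefficients modulo $I$. Since $jp^tq^s=n-k$, formula \eqref{series} yields
\[c_R(\overline\Theta)\equiv\mu\, v^N\,c_k^{\,n-k}\,\bigl(1+P(c_1,\dots,c_k)\bigr),\]
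where $P$ is a power series without constant term.

Now $n-k$ independent linear forms define a section of $(U^\vee)^{\oplus(n-k)}$ which vanishes transversally at a single point. Hence $c_k^{\,n-k}=\pt$. Finally, $\pt\cdot c_i=0$ for $i>0$, by the projection formula.
\end{proof}

We return to $X=R_{L/F}S$. Pull $\Theta$ back along the canonical morphism $X_L\to S$ and push it forward along the finite \'etale morphism $X_L\to X$. This gives a class $\Theta'\in K_0(X)$. The variety $\overline X$ is a product of $[L:F]$ copies of $\Gr(k,n)$, and $\overline{\Theta'}$ is the sum of the pull-backs of $\overline\Theta$ from the factors. By Lemma \ref{chern} and the Whitney formula, the class
\[\xi=c_{R[L:F]}(\Theta')\in\Omega^*(X)\]
becomes a unit multiple of $v^{N[L:F]}\,\pt$ modulo $I$ over $\overline F$. Proposition \ref{criterion} now gives the first assertion of Theorem \ref{A}.

\medskip

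Suppose that $p^2\nmid\exp A$. If $r\geq 1$, then $h=r$ is admissible, with $s=1$. If $r=0$, only the trivial case $m=0$ is concerned. This gives the second assertion.

\medskip

Suppose in addition that $L=F$ and $p^{r+1}\mid\ind A$. Let $D$ be the division algebra representing the $p$-primary component of $[A]$. Take $Y=\SB(1,D)$, and let $H\in\Ch^1(\overline Y)$ be the hyperplane class. We have $H^{p^r}\neq 0$, since $\dim Y\geq p^{r+1}-1$.

Over $F(X)$ the index of $D$ divides $p^r$, so the bundle $\mathcal O(1)^{\oplus p^r}$ is defined over $F(X)$. Its top Chern class is $H^{p^r}$. On the other hand, $\bCh^m(Y)=0$ for all $m>0$, because $D$ is a $p$-primary division algebra \cite[Proposition 2.1.1]{Kar}. Therefore
\[\bCh^{p^r}(Y)\neq\bCh^{p^r}(Y_{F(X)}),\]
and Theorem \ref{A} is proved. \qed

\section{Proof of Theorem \ref{B}}

We reduce the index by means of Theorem \ref{A}, and then split off hyperbolic planes one at a time. The second step rests on the following proposition.

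\begin{prop}\label{line}
Let $p=2$ and let $F$ be infinite. Let $(D,\tau)$ be a division algebra of degree $\delta$ with involution, where $F$ is the field of central elements fixed by $\tau$. Let $(V,b)$ be a nondegenerate $\varepsilon$-hermitian space over $(D,\tau)$, with $\varepsilon=\pm1$, of reduced dimension $n_0=\delta\dim_DV$. Let $X_0$ be the $F$-variety of isotropic $D$-lines in $V$. If
\[n_0-2\delta\geq 2q\delta^2+2,\]
then $F(X_0)/F$ is $q$-conservative.
\end{prop}

\begin{proof}
Let $Z$ be the $F$-variety of all $D$-lines in $V$ and let $\iota:X_0\hookrightarrow Z$ be the inclusion. We describe these varieties over $\overline F$ in terms of a vector space $V_0$ of dimension $n_0$.

If $\tau$ is of the first kind, then $\overline Z=\Gr(\delta,V_0)$, and $\overline{X_0}$ consists of the subspaces which are isotropic for a nondegenerate symmetric or alternating form. If $\tau$ is unitary, then $\overline Z=\Gr(\delta,V_0)\times\Gr(\delta,V_0^\vee)$, and $\overline{X_0}$ consists of the pairs of subspaces which annihilate each other.

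\medskip

We first construct a class on $X_0$. Put
\[c=\dim_F\{z\in D:\tau(z)=\varepsilon z\}\leq\delta^2.\]
The condition $b(w,w)=0$ is a system of $c$ quadratic equations on the projective space $\mathbb P(V)$ of the $F$-vector space $V$. Over $\overline F$, a vector $w$ is an $n_0\times\delta$ matrix, or a pair of such matrices in the unitary case. Let $\mathbb P^\circ\subset\mathbb P(V)$ be the open subset where these matrices have rank $\delta$. Its complement has codimension $n_0-\delta+1$, which is greater than $cq$.

The rule $w\mapsto wD$ defines a morphism $\varphi:\mathbb P^\circ\to Z$. On $\mathbb P^\circ$ the $c$ equations cut out $\varphi^{-1}(X_0)$. They do so transversally: the differential $w'\mapsto b(w,w')+\varepsilon\tau(b(w,w'))$ is surjective, since $b$ is nondegenerate and $\operatorname{char}F\neq 2$.

As $F$ is infinite, Bertini's theorem provides a linear subspace $\Lambda\subset\mathbb P^\circ$ of dimension $cq$ such that $W=\Lambda\cap\varphi^{-1}(X_0)$ is a smooth complete intersection of $c$ quadrics in $\Lambda$. Let
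\[\xi=[W\xrightarrow{\ \varphi\ }X_0]\in\Omega^*(X_0),\]
a class of dimension $c(q-1)$. If $H$ denotes the hyperplane class of $\Lambda$, then \eqref{series} gives
\[[W]=[2](H)^c\equiv v^cH^{cq}=v^c\,\pt\]
modulo $I\,\Omega^*(\Lambda)$. Pushing forward along $\varphi:\Lambda\to Z$, we obtain
\begin{equation}\label{inZ}
\iota_*\overline\xi\equiv v^c\,\pt\pmod{I\,\Omega^*(\overline Z)}.
\end{equation}

\medskip

It remains to show that this congruence already holds on $\overline{X_0}$. Choose a basis $e_1,\dots,e_{n_0}$ of $V_0$. In the first kind case, choose it so that $e_i$ pairs nontrivially only with $e_{n_0+1-i}$. Let $B$ be the upper triangular Borel subgroup of $\mathrm{SO}(V_0)$, $\mathrm{Sp}(V_0)$ or $\mathrm{GL}(V_0)$, according to the case. Put $a=\lfloor n_0/2\rfloor-1$, and let $G\subset\overline{X_0}$ be the $B$-stable subvariety
\[\Gr(\delta,\langle e_1,\dots,e_a\rangle)\quad\text{or}\quad
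\Gr(\delta,\langle e_1,\dots,e_a\rangle)\times\Gr(\delta,\langle e^*_{n_0-a+1},\dots,e^*_{n_0}\rangle).\]

We claim that every Schubert cell of $\overline{X_0}$ not contained in $G$ has dimension at least $a-\delta$. Such a cell is the $B$-orbit of a coordinate subspace, or of a pair of them. Up to exchanging the two factors in the unitary case, this subspace $U$ contains some $e_j$ with $j>a$. There are at least $a-\delta$ indices $i\leq a$ with $e_i\notin U$ and $i\neq n_0+1-j$. For each of them, some element of $\operatorname{Lie}B$ sends $e_j$ to $e_i$. The resulting tangent vectors in $\operatorname{Hom}(U,V_0/U)$ are linearly independent, as one sees by evaluating them at $e_j$. This proves the claim.

By hypothesis $a-\delta\geq q\delta^2>c(q-1)$. So $\CH_i(G)\to\CH_i(\overline{X_0})$ is surjective for $i\leq c(q-1)$. By (c), it follows that $\overline\xi$ is the push-forward of a class $\eta\in\Omega^*(G)$.

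The Schubert cells of $G$ are Schubert cells of $\overline Z$. By (c) again, the push-forward $\Omega^*(G)\to\Omega^*(\overline Z)$ is a split injection of $\LL$-modules. Hence \eqref{inZ} implies $\eta\equiv v^c\,\pt$ modulo $I\,\Omega^*(G)$. Therefore $\overline\xi\equiv v^c\,\pt$ modulo $I\,\Omega^*(\overline{X_0})$, and Proposition \ref{criterion} applies.
\end{proof}

We can now prove Theorem \ref{B}. Let $L$ be the center of $A$ and let $X'=R_{L/F}\SB(g,A)$. The extension $F(X')/F$ is $q$-conservative. If $h$ is admissible for $(A,g)$, this is Theorem \ref{A}. If $p\nmid\ind(A)/d$, then $X'(F_p)\neq\emptyset$ and Remark \ref{coprime} applies.

By \eqref{dominate} and transitivity, we may replace $F$ by a rational function field over $F(X')$. So we assume that $F$ is infinite and that $\ind A$ divides $d$. It is enough to find a $q$-conservative extension over which $X$ has a point.

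\medskip

Let $p$ be odd. The field $F_p$ has no separable extension of even degree. If $\sigma$ is of the first kind, the classical group attached to $(A,\sigma)$ splits over $F_p$. If $\sigma$ is unitary, then $L\subset F_p$, and $X_{F_p}$ is the variety of flags of ideals of reduced dimensions $k_i$ and $n-k_i$ in $A\otimes_LF_p$. All these dimensions are multiples of the index. In both cases $X(F_p)\neq\emptyset$, and Remark \ref{coprime} applies.

\medskip

Let $p=2$. The involution $\sigma$ is adjoint to an $\varepsilon$-hermitian form over a division algebra $D$ of some degree $\delta\mid d$ (see \cite[\S 4]{KMRT}). Let $i$ be the reduced dimension of a maximal isotropic subspace. If $i\geq k_l$, then $X(F)\neq\emptyset$, because $\delta$ divides $k_1,\dots,k_l$.

Otherwise $i\leq k_l-\delta$. The anisotropic part of the form has reduced dimension $n_0=n-2i$, and
\[n_0-2\delta\geq n-2k_l\geq 2q\delta^2+2.\]
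Proposition \ref{line} gives a $q$-conservative regular extension over which $i$ is strictly larger. The index still divides $d$ there, so the argument can be repeated. After finitely many steps $X$ acquires a point. \qed

\section{Proof of Corollaries \ref{C} and \ref{D}}

Both fields are obtained from towers of function fields, following Merkurjev's construction \cite{Mer}.

\begin{proof}[Proof of Corollary \ref{C}]
For an extension $K$ of $F$, consider the varieties
\[X=R_{L/K}\SB(\ell^r,A),\]
where $\ell$ is any prime, $L/K$ is finite separable, and $A$ is a central simple $L$-algebra of exponent $\ell$ and of degree at least $\ell^r$. For every $p\neq\operatorname{char}F$, the extension $K(X)/K$ is $p^r$-conservative. For $p=\ell$ this is Theorem \ref{A}. For $p\neq\ell$ we have $X(K_p)\neq\emptyset$, and Remark \ref{coprime} applies. The same holds for $X_{K'}$ over any regular extension $K'/K$.

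Well-order these varieties, up to isomorphism, and adjoin their function fields successively. We get a regular extension $K^+/K$ over which they all have points, and which is $p^r$-conservative for every $p\neq\operatorname{char}F$. Let $E$ be the union of the chain $F\subset F^+\subset F^{++}\subset\cdots$. It is $p^r$-conservative over $F$ for every such $p$.

Any algebra of prime exponent $\ell$ over a finite separable extension of $E$ is defined at some stage of the chain. Its index therefore divides $\ell^r$. If $B$ has exponent $\ell^j$, then $B^{\otimes\ell^{j-1}}$ is split by a separable extension of degree dividing $\ell^r$, over which the exponent of $B$ divides $\ell^{j-1}$. By induction, $\ind B$ divides $\ell^{jr}$. Primary decomposition finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
We use the following result of Vishik \cite[\S 5]{uinv}. A quadratic form $\phi$ of dimension $2^r+1$ has a finite collection of \emph{elementary classes}. These lie in the Chow groups modulo $2$ of its orthogonal Grassmannians over an algebraic closure, and their codimensions are at most $2^r-1$. For $r\geq3$, in characteristic $0$, there is a set of elementary classes such that the condition
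\[(*)\qquad\text{no class in this set is rational over the base field}\]
has three properties. It holds for the generic form. It implies that $\phi$ is anisotropic. It is preserved on passing to the function field of any quadratic form of dimension greater than $2^r+1$.

Since all the codimensions involved are less than $2^r$, condition $(*)$ is also preserved by the extension of Corollary \ref{C}. It passes to directed unions of fields as well.

Start with the generic form $\phi$ over a rational function field over the given field. Alternate two operations countably many times: adjoin the function fields of all forms of dimension $2^r+2$, and then apply Corollary \ref{C}. Let $E$ be the union. Every form of dimension $2^r+2$ over $E$ is isotropic, while $\phi_E$ satisfies $(*)$ and so is anisotropic. Thus $u(E)=2^r+1$. Finally, $E$ is an increasing union of fields of Brauer dimension at most $r$, so it has Brauer dimension at most $r$.
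\end{proof}

\begin{thebibliography}{99}

\bibitem{ARC} R.~Fino, \emph{Around rationality of cycles}, Cent. Eur. J. Math. \textbf{11} (2013).

\bibitem{Fino} R.~Fino, \emph{Rationality of cycles on function field of exceptional projective homogeneous varieties}, arXiv preprint, June 2013.

\bibitem{Hoy} M.~Hoyois, \emph{From algebraic cobordism to motivic cohomology}, J. Reine Angew. Math. \textbf{702} (2015).

\bibitem{Kar} N.~Karpenko, \emph{Grothendieck Chow motives of Severi--Brauer varieties}, Algebra i Analiz \textbf{7} (1995).

\bibitem{Var} N.~Karpenko, \emph{Variations on a theme of rationality of cycles}, Cent. Eur. J. Math. \textbf{11} (2013).

\bibitem{OSNV} N.~Karpenko and A.~Merkurjev, \emph{On standard norm varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{46} (2013).

\bibitem{KMRT} M.-A.~Knus, A.~Merkurjev, M.~Rost and J.-P.~Tignol, \emph{The book of involutions}, AMS Colloquium Publications 44, 1998.

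\bibitem{LS} A.~Lavrenov and P.~Sechin, \emph{Invertible Morava motives in quadrics}, arXiv:2504.20029.

\bibitem{Mer} A.~Merkurjev, \emph{Simple algebras and quadratic forms}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{55} (1991).

\bibitem{NZ} A.~Nenashev and K.~Zainoulline, \emph{Oriented cohomology and motivic decompositions of relative cellular spaces}, J. Pure Appl. Algebra \textbf{205} (2006).

\bibitem{Pan} I.~Panin, \emph{Oriented cohomology theories of algebraic varieties II}, Homology Homotopy Appl. \textbf{11} (2009).

\bibitem{Qui} D.~Quillen, \emph{Higher algebraic $K$-theory I}, Lecture Notes in Math. 341, Springer, 1973.

\bibitem{Sec} P.~Sechin, \emph{Chern classes from algebraic Morava $K$-theories to Chow groups}, Int. Math. Res. Not. IMRN (2018).

\bibitem{GPQ} A.~Vishik, \emph{Generic points of quadrics and Chow groups}, Manuscripta Math. \textbf{122} (2007).

\bibitem{uinv} A.~Vishik, \emph{Fields of $u$-invariant $2^r+1$}, in: Algebra, arithmetic, and geometry, Vol.~II, Progr. Math. 270, Birkh\"auser, 2009.

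\bibitem{Zai} K.~Zainoulline, \emph{Special correspondences and Chow traces of Landweber--Novikov operations}, J. Reine Angew. Math. \textbf{628} (2009).

\end{thebibliography}
\end{document}
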